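\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{{\mathbf R}}
\newcommand{\gl}{\mathfrak g}
\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\al}{\mathfrak a}
\newcommand{\pl}{\mathfrak p}
\newcommand{\AAA}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Span}{span}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the Hu--\v Sver\'ak criteria for randomly forced
geodesic flows on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and \v Sver\'ak on the H\"ormander
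condition for geodesic flow on a Lie group with noise constrained to an
analytic manifold of velocities. One calculation gives both implications, and
also their criterion for the Langevin equation with degenerate forcing.
\end{abstract}

\section{Introduction}
This note is motivated by a question about mixing: if a random force acts on a
mechanical system in only some directions, does the motion carry the
randomness into all the others? Rigid bodies and ideal fluids move along
geodesics of invariant metrics on groups~\cite{Arnold}, and Hu and
\v Sver\'ak~\cite{HS} studied the question for a finite-dimensional Lie group
$G$ with a left-invariant metric. The position $a\in G$ and the velocity $z$,
which lies in the Lie algebra $\gl$, obey
\begin{equation}\label{sys}
a^{-1}\dot a=z\,,\qquad \dot z=q(z,z)+\xi\,,
\end{equation}
where $q$ is the Euler--Arnold non-linearity and $\xi$ is the perturbation.
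The problem is to decide when the Fokker--Planck operator of~\eqref{sys}
satisfies H\"ormander's bracket condition~\cite{Hormander}.

Two models are treated in~\cite{HS}. In the first, $\xi$ consists of friction
and of white noise in some fixed directions, and the criterion is that these
directions generate $\gl$ under $q$, see Theorem~\ref{thm1}. In the second,
the velocity diffuses on an analytic submanifold $Z\subset\gl$, and the
criterion is that a certain subalgebra, the p-hull of $Z$, is all of $\gl$,
see Theorem~\ref{thm2}. The second theorem is the harder one, and it is our
main concern.

The only earlier proof of it known to us is the original one, which treats the
two implications separately. Necessity is obtained from an invariant foliation
and the Stroock--Varadhan support theorem. Sufficiency is obtained by
introducing a Lie module of analytic vector fields, establishing four closure
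properties of its projection to $\gl$, and applying analytic continuation.

We keep only the analytic continuation. Once time is counted as a group
variable, the fields in the operator can be exchanged for coordinate
derivatives on $Z$ and the single field $\Gamma=\partial/\partial t+z$. The
coordinate derivatives do nothing but differentiate $\Gamma$, so the Lie
algebra of these fields can be written down. The result is a formula for the
span of the brackets at each point (Proposition~\ref{prop}), from which both
implications can be read off. With one more bracket identity, taken
from~\cite{HS}, the first model reduces to the case where $Z$ is a linear
subspace. We do not revisit the applications to ergodicity given in~\cite{HS}.

The ingredients are familiar from control theory. The p-hull is the zero-time
ideal of Sussmann and Jurdjevic~\cite{SJ} for the system $a^{-1}\dot a\in Z$,
and adding time as a variable is a classical way to handle this ideal.
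Brackets of the derivatives of a vector field with respect to the control
appear in Coron's notion of strong jet accessibility~\cite{Coron}. Repeated
differentiation of the drift in a noise direction is also a standard way to
check H\"ormander's condition; see \cite[Lemma~3.9]{BBBE} for a scalar
example. Lie algebras of $\gl$-valued functions are used in
\cite[Section~8.2]{AFR} to obtain a related necessary condition for sums of
squares. The production of constant fields from a polynomial drift is a
standard device, see~\cite{JK,HerzogMattingly}. No result from these papers is
needed below.

\section{Preliminaries}
\subsection{Notation}
We regard $\gl$ as the space of left-invariant vector fields on $G$, with
basis $e_1,\dots,e_n$, and write $z=z^ke_k$, summing over repeated indices.
The symmetric bilinear map $q\colon\gl\times\gl\to\gl$ is determined by the
metric through $(q(z,z),y)=([z,y],z)$. For a subset $S$ of a Lie algebra,
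$\Lie(S)$ denotes the real subalgebra generated by $S$.

Let $Z$ be a submanifold of $\gl$, possibly $\gl$ itself. We work on
$N=\R\times G\times Z$, with points $x=(t,a,z)$. Put
\[
\tau=\frac{\partial}{\partial t}\,,\qquad \gh=\R\tau\oplus\gl\,.
\]
Thus $\gh$ is the Lie algebra of $\R\times G$, the element $\tau$ is central,
and $T_xN=\gh\oplus T_zZ$. Vector fields on $Z$ and functions
$A\colon Z\to\gh$ are both viewed as vector fields on $N$. If
$s^1,\dots,s^m$ are local coordinates on $Z$ and
$\partial_j=\partial/\partial s^j$, then for smooth $\gh$-valued functions
$A,B$ we have
\begin{equation}\label{br}
[\partial_i,\partial_j]=0\,,\qquad [\partial_j,A]=\partial_jA\,,\qquad
[A,B](s)=[A(s),B(s)]\,.
\end{equation}
The last identity holds because the coefficients of $A$ and $B$ depend only on
$s$, and neither field differentiates in $s$.

\subsection{The H\"ormander condition}\label{ssH}
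For a family $\FF$ of smooth vector fields, let $\Lie_x(\FF)$ be the space of
values at $x$ of the fields in $\Lie(\FF)$. Our operators have the local form
\begin{equation}\label{op}
\tau+X_0-\sum_{j=1}^rX_j^2+c\,,
\end{equation}
where $X_0,\dots,X_r$ are smooth vector fields on $G\times Z$ and $c$ is a
function. The {\it H\"ormander condition at $x$} says that the space
\begin{equation}\label{Hx}
\HH_x=\Lie_x(\tau+X_0,X_1,\dots,X_r)
\end{equation}
equals $T_xN$. When no point is named, the condition is required everywhere.

We recall why {\it $\Lie_x(\FF)$ depends only on the $C^\infty$-module
generated by $\FF$ near $x$.} By the rule
\[
[fX,gY]=fg[X,Y]+f(Xg)Y-g(Yf)X\,,
\]
the module generated by $\Lie(\FF)$ is a Lie algebra. If it contains a family
$\FF'$, it therefore contains $\Lie(\FF')$, and so
$\Lie_x(\FF')\subset\Lie_x(\FF)$. When $\FF$ and $\FF'$ generate the same
module, this applies in both directions.

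\subsection{The p-hull and the time variable}
The following definition is from~\cite{HS}.

\begin{definition}
Let $S$ be a non-empty subset of a Lie algebra $\al$. Its p-hull $\pl(S)$ is
the smallest subalgebra which contains all differences of elements of $S$ and
is preserved by $[y,\,\cdot\,]$ for every $y\in S$.
\end{definition}

In $\R\tau\oplus\al$, with $\tau$ central, we have for any $y_0\in S$
\begin{equation}\label{hull}
\Lie(\tau+S)=\R(\tau+y_0)\oplus\pl(S)\,.
\end{equation}
Indeed, the right-hand side is a subalgebra containing $\tau+S$. Conversely,
$\Lie(\tau+S)\cap\al$ is a subalgebra which contains the differences of
elements of $S$ and is preserved by $[\tau+y,\,\cdot\,]=[y,\,\cdot\,]$ for
$y\in S$, so it contains $\pl(S)$.

\medskip\noindent
{\it Remark.} In~\cite{HS} the H\"ormander condition is stated without the
time variable: the smallest Lie algebra containing $X_1,\dots,X_r$ and
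preserved by $[X_0,\,\cdot\,]$ should span each tangent space of $G\times Z$.
That algebra is the p-hull of $\{X_0,X_0+X_1,\dots,X_0+X_r\}$,
so~\eqref{hull} shows that the two formulations agree.

\section{Random perturbations of the geodesic flow}
\subsection{The span of the brackets}
Both theorems rest on the following calculation.

\begin{proposition}\label{prop}
Let $Z$ be a connected analytic submanifold of $\gl$. Let $V,X_1,\dots,X_r$ be
smooth vector fields on a neighborhood of $z_0$ in $Z$, with $X_1,\dots,X_r$
spanning $T_{z_0}Z$, and let $X_0=z^ke_k+V$. Then at every point
$x=(t,a,z_0)$
\begin{equation}\label{main}
\HH_x=\Lie(\tau+Z)\oplus T_{z_0}Z\,.
\end{equation}
\end{proposition}

\begin{pf}
Let $\gamma(s)$ be an analytic local parametrization of $Z$ with
$\gamma(0)=z_0$, and put $\Gamma(s)=\tau+\gamma(s)\in\gh$. Near $x$ the fields
$X_1,\dots,X_r$ generate the same module as $\partial_1,\dots,\partial_m$, and
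this module contains $V$. By subsection~\ref{ssH}, we may therefore compute
$\HH_x$ from the fields $\Gamma,\partial_1,\dots,\partial_m$.

Let $\AAA$ be the Lie algebra of $\gh$-valued functions generated by the
derivatives $\partial^\alpha\Gamma$, $|\alpha|\ge0$. Then
\[
\Lie(\Gamma,\partial_1,\dots,\partial_m)
=\AAA\oplus\Span_{\R}\{\partial_1,\dots,\partial_m\}\,.
\]
The inclusion $\supset$ holds by~\eqref{br}. The inclusion $\subset$ holds
because the right-hand side is a Lie algebra: each derivation $\partial_j$
takes generators of $\AAA$ to generators, and hence preserves $\AAA$. Brackets
in $\AAA$ are pointwise, so setting $s=0$ gives
\begin{equation}\label{jet}
\HH_x=\Lie\big(\partial^\alpha\Gamma(0):|\alpha|\ge0\big)\oplus T_{z_0}Z\,.
\end{equation}

A linear functional $\ell$ on $\gh$ annihilates all the vectors
$\partial^\alpha\Gamma(0)$ exactly when the analytic function
$z\mapsto\ell(\tau+z)$ on $Z$ has zero Taylor series at $z_0$. As $Z$ is
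connected, this happens exactly when $\ell$ annihilates $\tau+Z$. Hence these
vectors have the same linear span as $\tau+Z$, and~\eqref{jet}
becomes~\eqref{main}.
\end{pf}

\subsection{Degenerate Langevin forcing}
In the first model $\xi=-\nu z+\ve\sum_{j=1}^r\sigma_j\dot w^j$, where
$\nu,\ve>0$, the vectors $\sigma_j\in\gl$ are fixed, and the $w^j$ are
independent Wiener processes. The range of the diffusion matrix
$h^{kl}=\sum_j\sigma_j^k\sigma_j^l$ is the span of the $\sigma_j$, and the
Fokker--Planck equation on $G\times\gl$ is
\begin{equation}\label{fp1}
f_t+z^ke_kf+q^k(z,z)\frac{\partial f}{\partial z^k}
-\nu\frac{\partial (z^kf)}{\partial z^k}
=\frac{\ve^2}2h^{kl}\frac{\partial^2f}{\partial z^k\partial z^l}\,.
\end{equation}
Write $D_u=u^k\partial/\partial z^k$. The operator has the form~\eqref{op}
with
\[
X_0=z^ke_k+D_{q(z,z)-\nu z}\,,\qquad X_j=\frac{\ve}{\sqrt2}D_{\sigma_j}\,.
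\]
For constant $u,v\in\gl$, bracketing with $D_u$ and $D_v$ differentiates the
coefficients twice, so that only the quadratic term survives:
\begin{equation}\label{double}
\big[D_u,[D_v,\tau+X_0]\big]=2D_{q(u,v)}\,.
\end{equation}
This identity is also the main step in the proof of the next theorem
in~\cite{HS}, which is already short.

\begin{definition}
Let $W$ be the smallest subspace of $\gl$ containing the range of $h$ and
satisfying $q(W,W)\subset W$. The map $q$ is called non-degenerate with
respect to the range of $h$ if $W=\gl$.
\end{definition}

\begin{theorem}[Hu--\v Sver\'ak]\label{thm1}
The H\"ormander condition holds for~\eqref{fp1} if and only if $q$ is
non-degenerate with respect to the range of $h$.
\end{theorem}

\begin{pf}
The vectors $u$ with $D_u\in\Lie(\tau+X_0,X_1,\dots,X_r)$ form a subspace
which contains the $\sigma_j$ and, by~\eqref{double}, is closed under $q$. So
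we may add the fields $D_u$, for $u$ in a basis of $W$, to the generators
without changing $\HH_x$. All the generators are tangent to
$\R\times G\times W$, and restriction to this submanifold commutes with
brackets. Proposition~\ref{prop} with $Z=W$ now gives
\[
\HH_x=\Lie(\tau+W)\oplus W\qquad\hbox{for }x\in\R\times G\times W\,.
\]
If $W\ne\gl$, this is a proper subspace of $\gh\oplus\gl$. If $W=\gl$, it is
the whole space, and the formula covers every point.
\end{pf}

\subsection{Diffusion on a manifold of velocities}
In the second model $Z\subset\gl$ is a submanifold invariant under the flow of
$\dot z=q(z,z)$, and the Fokker--Planck equation on $G\times Z$ is
\begin{equation}\label{fp2}
f_t+z^ke_kf+q^k(z,z)\frac{\partial f}{\partial z^k}=\frac{\ve^2}2Lf\,.
\end{equation}
Here $\ve>0$ and $L$ is the Laplacian of a smooth Riemannian metric on $Z$. A
particular metric is chosen in~\cite{HS}, but any metric will do. The equation
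is also written there on a submanifold of $\gl^*$. The two forms differ by the
linear isomorphism $\gl^*\to\gl$ given by the inner product, which does not
affect the H\"ormander condition.

We come to the main theorem.

\begin{theorem}[Hu--\v Sver\'ak]\label{thm2}
Let $Z$ be an analytic submanifold of $\gl$. If $Z$ is connected, the
H\"ormander condition holds for~\eqref{fp2} if and only if $\pl(Z)=\gl$. In
general, it holds if and only if every connected component of $Z$ has p-hull
$\gl$.
\end{theorem}

\begin{pf}
The condition is local, so we may assume that $Z$ is connected. In a local
orthonormal frame, $L$ is the sum of the squares of the frame fields plus a
vector field on $Z$. Hence the operator has the form~\eqref{op}, with fields
as in Proposition~\ref{prop}. By~\eqref{main} and~\eqref{hull}, at every
$x=(t,a,z)$
\[
\HH_x=\R(\tau+z)\oplus\pl(Z)\oplus T_zZ\,.
\]
This equals $\gh\oplus T_zZ$ if and only if $\pl(Z)=\gl$.
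\end{pf}

\noindent
{\it Remarks.} 1. For connected $Z$ the proof shows that $\HH_x$ has
codimension $n-\dim\pl(Z)$ at every point. The condition therefore holds
either everywhere or nowhere. The coefficients of $L$ need not be analytic.

\smallskip\noindent
2. Formula~\eqref{jet} does not use analyticity, so it gives a criterion for
any smooth $Z$. If $E$ is the span of the vectors $\partial^\alpha\gamma(0)$
with $|\alpha|\ge1$, then the $\partial^\alpha\Gamma(0)$ have the same span as
$\tau+z_0+E$. Hence the condition holds over $z_0$ exactly when
$\pl(z_0+E)=\gl$.

\subsection{Two examples for an abelian group}
Let $G$ be a flat torus. Then $q=0$, every submanifold $Z$ is invariant, and
$\pl(Z)$ is the span of the differences of points of $Z$.

Connectedness is not mentioned in the statement of Theorem~\ref{thm2}
in~\cite{HS}, but it is used in the analytic continuation there, and it cannot
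be dropped. Take $n=3$ and the pair of circles
\[
Z=\{z:\ (z^1)^2+(z^2)^2=1\,,\ (z^3)^2=1\}\,.
\]
Then $\pl(Z)=\R^3$. Over the circle $z^3=\pm1$, however, the locally defined
function $a^3\mp t$ is annihilated by all the fields in~\eqref{Hx}, and hence
by their brackets. The H\"ormander condition fails at every point.

Nor can analyticity be replaced by smoothness. Take $n=2$, and let $Z$ be a
smooth simple closed curve containing a segment of the line $z^2=0$. Then
$\pl(Z)=\R^2$, but over the interior of the segment all the fields
in~\eqref{Hx} annihilate the local coordinate $a^2$, and the condition fails
there.

\end{document}
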